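# A short proof of the characterization of non-wandering surface flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yokoyama proved that a continuous flow on a compact surface, with arbitrary singular set, is non-wandering if and only if every regular point is a limit of periodic or locally dense orbits. He also proved that such a flow has no exceptional orbits and that its periodic points form an open set. We give a short proof whose only inputs about surfaces are flow boxes and the mod 2 intersection number of loops. The main observation is that a closed connected invariant set of a non-wandering flow meets each compact transversal in finitely many points and arcs.

## 1. Introduction

Let $v=(v_t)_{t\in\mathbb R}$ be a continuous flow on a compact surface $M$. The surface may be non-orientable and may have boundary. Write $O(x)$ for the orbit of $x$, and $\alpha(x)$, $\omega(x)$ for its limit sets.

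Let $\mathrm{Sing}$ be the closed set of fixed points. We assume nothing else about it. The other points are *regular*, and $\mathrm{Per}$ is the set of regular periodic points. Orbits in $\mathrm{Sing}\sqcup\mathrm{Per}$ are called *closed*.

A point $x$ is *recurrent* if $x\in\alpha(x)\cup\omega(x)$. This is called weakly recurrent in [Y1]. The flow is *non-wandering* if for every nonempty open set $U$ there are arbitrarily large $t$ with $v_t(U)\cap U\ne\emptyset$.

An orbit is *proper* if it is embedded, *locally dense* if its closure has nonempty interior, and *exceptional* if it is neither. Let $\mathrm{LD}$ be the union of the locally dense orbits, and $\mathrm P$ the union of the non-closed proper orbits. For a non-closed orbit, the injection $t\mapsto v_t(x)$ fails to be an embedding exactly when $x$ is recurrent. So $\mathrm P$ is the set of non-recurrent points.

**Theorem** (Yokoyama [Y1, Theorem 2.5 and Proposition 2.6]). *Let $v$ be a continuous flow on a compact surface $M$.*

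**(a)** *The flow is non-wandering if and only if $\overline{\mathrm{LD}\sqcup\mathrm{Per}}\cup\mathrm{Sing}=M$.*

*If it is non-wandering, then:*

**(b)** *there are no exceptional orbits;*

**(c)** *$\mathrm{Per}$ is open;*

**(d)** *$\mathrm P\sqcup\mathrm{Sing}=\{x\in M:\alpha(x)\cup\omega(x)\subseteq\mathrm{Sing}\}$.*

### Previous work

The structure of non-wandering flows with finitely many singular points is classical and goes back to Maĭer [M]. See Nikolaev–Zhuzhoma [NZ] and Cobo–Gutierrez–Llibre [CGL].

For arbitrary singular sets, the simplest proof I know is that of [Y1]. For (a)–(c) it uses:

- the bounds of Maĭer [M] and Markley [Ma] on the number of quasi-minimal sets;
- Maĭer's theorem that if one non-closed recurrent orbit accumulates on another, then the second accumulates on the first;
- Cherry's theorem [C] on recurrent orbits in a quasi-minimal set;
- orientation covers, a transverse foliation, and the construction of closed transversals;
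- surgery along periodic orbits, with an induction on the genus.

For (d) it also uses a further theorem on limit sets, a perturbation of the flow, and a second surgery. The later treatment in [Y2, §8] again relies on Maĭer's theorem, and [Y3] quotes the result from these two papers.

### What is new

The statement is Yokoyama's, and the contribution here is the proof. It uses none of the tools just listed and no result of [Y1]. They are all replaced by Lemma 2, which is proved in two paragraphs and which, to my knowledge, is new. Parts (b) and (d) then follow from one argument, and orientability plays no role.

Some ingredients are old. Closing an orbit segment near a transversal is the Poincaré–Bendixson device. Using finite genus to restrict families of such loops goes back to Maĭer; see [AZ, Lemma 2]. Invariant continua of non-wandering surface homeomorphisms were studied through their complements by Koropecki [K]. Our point is to build the loops in the *complement* of an orbit closure and to show that they are linearly independent in homology. The loops need not be disjoint, and we never examine the regions they bound.

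Sections 2–4 contain the whole proof. Section 5 recovers the transitivity criterion and the smoothing corollary of [Y1].

## 2. Standard facts

We use two textbook facts about a closed surface $M$, that is, a compact surface without boundary.

**Intersection numbers** [D, Chapter VIII, §13]. The vector space $H_1(M;\mathbb Z/2)$ is finite-dimensional and carries a bilinear intersection form. For loops $a,b$, we have $a\cdot b=0$ if they are disjoint, and $a\cdot b=1$ if they meet exactly once and cross there. Our crossings will be transverse crossings of two straight segments in a chart.

**Flow boxes** ([ABZ, Theorem 1.1, p. 45]; see also [H]). Every regular point of a continuous flow on $M$ is an interior point of a compact arc $I$ such that, for some $\varepsilon>0$, the map
$$[-\varepsilon,\varepsilon]\times I\to M,\qquad (t,z)\mapsto v_t(z)$$
is an embedding.

We call $I$ a *transversal*, identify it with a real interval, and use $(t,z)$ as coordinates. By injectivity, distinct times at which an orbit meets $I$ differ by more than $2\varepsilon$. For each open subarc $J\subset I$, the box $B(J)=(-\varepsilon,\varepsilon)\times J$ is open in $M$.

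Call $J$ *returning* if some orbit meets it at two different times. This holds whenever $v_s(B(J))$ meets $B(J)$ for some $s>2\varepsilon$. Hence:

> **(R)** In a non-wandering flow, every open subarc of a transversal is returning.

The next lemma is also standard, and we include its proof for completeness. Here $M$ may have boundary.

**Lemma 1.**

1. *If $x\in\mathrm{LD}$, then $x\in\operatorname{int}\overline{O(x)}$ and $x$ is recurrent.*
2. *A flow is non-wandering if and only if its recurrent points are dense.*

*Proof.* (1) The open invariant set $\operatorname{int}\overline{O(x)}$ meets $O(x)$, so it contains $x$. The compact arc $v_{[-N,N]}(x)$ has empty interior. So for every $N$, each neighborhood of $x$ contains a point $v_t(x)$ with $|t|>N$.

(2) An open set containing a recurrent point meets its own images at arbitrarily large times. Conversely, fix a metric $d$. If the flow is non-wandering, the open sets
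$$G_n=\{x: d(v_t(x),x)<1/n\text{ for some }t>n\}$$
are dense. By Baire's theorem their intersection is dense, and it consists of recurrent points. ∎

## 3. The gap lemma

Let $K$ be a closed set and $I$ a transversal. A *gap* is a component of $I\setminus K$ that contains neither endpoint of $I$. It is an open subarc with both ends in $K$.

**Lemma 2.** *Let $K$ be a closed connected invariant set of a continuous flow on a closed surface $M$, and let $I$ be a transversal. Then only finitely many gaps are returning. In particular, if the flow is non-wandering, then $K\cap I$ is a finite union of points and arcs.*

*Proof.* Let $J$ be a returning gap. Choose $z\in J$ whose forward orbit returns to $J$, and let $z'$ be its first return to $J$. Follow the orbit from $(\varepsilon,z)$ to $(-\varepsilon,z')$. This segment misses $J$. Close it up by the straight segment from $(-\varepsilon,z')$ to $(\varepsilon,z)$ in the rectangle $[-\varepsilon,\varepsilon]\times J$. The resulting loop $a_J$ meets $J$ exactly once and crosses it there. Every point of $a_J$ lies on an orbit through $J$, so $a_J$ misses $K$. The compact set $a_J\cap I$ is therefore covered by the components of $I\setminus K$, which are disjoint and open in $I$. Hence $a_J$ meets only finitely many gaps.

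Suppose that infinitely many gaps are returning. Then we can successively choose returning gaps $J_1,J_2,\dots$, with loops $a_n=a_{J_n}$, so that $J_n$ misses $a_1,\dots,a_{n-1}$. Since $K$ is connected, it lies in a single component of the open set $M\setminus(a_1\cup\dots\cup a_n)$. That component is path connected, so it contains a path joining the two ends of $J_n$. This path and $J_n$ form a loop $b_n$ with
$$a_i\cdot b_n=0\quad(i<n),\qquad a_n\cdot b_n=1 .$$
Thus, for every $n$, the class of $a_n$ is not in the span of the classes of $a_1,\dots,a_{n-1}$. This is impossible, because $H_1(M;\mathbb Z/2)$ is finite-dimensional. The last assertion follows from (R). ∎

## 4. Proof of the Theorem

**Proposition 3.** *Let $v$ be a non-wandering flow on a compact surface $M$.*

1. *If $x\notin\mathrm{Sing}\sqcup\mathrm{Per}$ and $\alpha(x)\cup\omega(x)$ contains a regular point, then $x\in\mathrm{LD}$.*
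2. *$\mathrm{Per}$ is open.*

*Proof.* Each homeomorphism $v_t$ preserves $\partial M$. So $v$ induces a non-wandering flow on the double of $M$, in which $M$ is closed and invariant. Both assertions pass from the double to $M$. We may therefore assume that $M$ has no boundary.

(1) Take a transversal $I$ through a regular point of $\alpha(x)\cup\omega(x)$. The orbit of $x$ enters the flow box at an unbounded set of times. As it is not periodic, it meets $I$ in infinitely many points. The set $K=\overline{O(x)}$ is closed, connected and invariant. By Lemma 2, the infinite set $K\cap I$ contains an open subarc $J$. Then $K$ contains the open set $B(J)$.

(2) This is the usual argument with the Poincaré map. Let $p$ have least period $T$, and take a transversal $I=[-1,1]$ that meets $O(p)$ only at $p=0$. For $z\in I$ near $0$, the segment $v_{[\varepsilon,T-\varepsilon]}(z)$ misses $I$ and the point $v_T(z)$ lies in the open flow box. The $I$-coordinate $h(z)$ of this point is then the first return of $z$ to $I$. So $h$ is continuous and injective near $0$, and $h(0)=0$.

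Put $g=h$ if $h$ is increasing, and $g=h^2$ otherwise. Near $0$, the map $g$ is increasing and is the first return map to each half of $I$. Suppose that $g(y)\ne y$ for some small $y$, say with $y>0$.

- If $g(y)<y$, all forward iterates of $g$ send $(0,y)$ into $(0,g(y))$.
- If $g(y)>y$, all backward iterates of $g$ send $(0,g(y))$ into $(0,y)$.

In both cases the open arc between $y$ and $g(y)$ is not returning, contrary to (R). So $g$ is the identity on an open subarc $J\ni p$, and $B(J)\subseteq\mathrm{Per}$. ∎

*Proof of the Theorem.* Suppose that $v$ is non-wandering. Part (c) is Proposition 3(2).

If $O(x)$ is not proper, then it is not a closed orbit, and $\alpha(x)\cup\omega(x)$ contains the regular point $x$. So $x\in\mathrm{LD}$ by Proposition 3(1). This proves (b).

A point of $\mathrm P$ is not in $\mathrm{LD}$, by Lemma 1(1). Hence its limit sets lie in $\mathrm{Sing}$, by Proposition 3(1). The same is trivially true of a singular point. Conversely, a regular point whose limit sets lie in $\mathrm{Sing}$ is not recurrent, so it belongs to $\mathrm P$. This proves (d).

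By (b), every recurrent point lies in $\mathrm{LD}\sqcup\mathrm{Per}\sqcup\mathrm{Sing}$. This set is therefore dense, by Lemma 1(2). Since $\mathrm{Sing}$ is closed, the equality in (a) follows.

Conversely, suppose that a flow satisfies the equality in (a). Its recurrent points are dense by Lemma 1(1), so it is non-wandering by Lemma 1(2). ∎

## 5. Consequences

### Transitivity

**Corollary 4** ([Y1, Theorem 3.1]). *For a continuous flow on a compact surface $M$, the following are equivalent.*

1. *There is a dense orbit.*
2. *The flow is non-wandering, $\operatorname{int}(\mathrm{Per}\sqcup\mathrm{Sing})=\emptyset$, and $M\setminus(\mathrm P\sqcup\mathrm{Sing})$ is connected.*
3. *Each of $\mathrm{Sing}$, $\mathrm{Per}$ and $\mathrm P$ has empty interior, and $M\setminus(\mathrm P\sqcup\mathrm{Sing})$ is connected.*

*In that case $M=\mathrm{Sing}\sqcup\mathrm P\sqcup\mathrm{LD}=\overline{\mathrm{LD}}$, and every locally dense orbit is dense.*

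*Proof.* By Lemma 1(2), the flow is non-wandering exactly when $\operatorname{int}\mathrm P=\emptyset$. In that case $\mathrm{Per}$ is open. The conditions on closed orbits in (2) and in (3) then both say that $\mathrm{Per}=\emptyset$ and $\operatorname{int}\mathrm{Sing}=\emptyset$. So (2) and (3) are equivalent.

Let $O$ be a dense orbit. Then $O\subseteq\mathrm{LD}$, so $O$ misses $\mathrm{Sing}$, $\mathrm{Per}$ and $\mathrm P$, and these sets have empty interior. The set $M\setminus(\mathrm P\sqcup\mathrm{Sing})$ lies between $O$ and $\overline O$, so it is connected. Thus (1) implies (3).

Assume (2). By the Theorem, $\mathrm{LD}=M\setminus(\mathrm P\sqcup\mathrm{Sing})$, and this connected set is dense. By Lemma 1(1) it is covered by the open invariant sets $U_x=\operatorname{int}\overline{O(x)}$, $x\in\mathrm{LD}$.

If $U_x\cap U_y$ is nonempty, it meets both $O(x)$ and $O(y)$, so by invariance it contains both. Then $\overline{O(x)}=\overline{O(y)}$. Thus any two of the sets $U_x$ are equal or disjoint, and connectedness forces them all to be equal. Hence $\overline{O(x)}\supseteq\overline{\mathrm{LD}}=M$ for every $x\in\mathrm{LD}$. ∎

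### Smoothing

For the next corollary only, we use Gutierrez's smoothing theorem [G], as [Y1] does. It says that a continuous flow on a compact connected surface is topologically equivalent to a $C^\infty$ flow if each minimal set is a fixed point, a periodic orbit, or the whole surface. In the last case the flow is, classically, equivalent to an irrational flow on the torus [ABZ].

**Corollary 5** ([Y1, Corollary 2.8]). *A non-wandering flow on a compact surface is topologically equivalent to a $C^\infty$ flow.*

*Proof.* We may assume that $M$ is connected. Let $K$ be a minimal set that is not a closed orbit. Then $K$ contains no closed orbit, and $\omega(x)=\overline{O(x)}=K$ for each $x\in K$. Proposition 3(1) and Lemma 1(1) give $x\in\operatorname{int}K$. So $K$ is open and closed, and $K=M$. Gutierrez's theorem applies. ∎

### A Maĭer-type theorem

Lemma 2 also yields the statement about orbit closures that [Y1, Proposition 2.2] derives from the theorems of Maĭer and Cherry. The flow need not be non-wandering here.

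**Corollary 6.** *Let $x$ and $y$ be recurrent points of a continuous flow on a compact surface. If $y\in\overline{O(x)}$ and $y\notin\mathrm{Sing}\sqcup\mathrm{Per}$, then $\overline{O(x)}=\overline{O(y)}$.*

*Proof.* By doubling, assume that there is no boundary. Put $K=\overline{O(y)}$ and take a transversal $I$ through $y$. Then $K\cap I$ is infinite.

Suppose that $x\notin K$. Since $x$ is recurrent, every gap met by $O(x)$ is returning. By Lemma 2, $O(x)\cap I$ lies in finitely many components of $I\setminus K$. So its closure contains only finitely many points of $K$. But $K\subseteq\overline{O(x)}$, so by the flow box this closure contains all of $K\cap I$, except possibly the endpoints of $I$. This contradiction shows that $x\in K$. ∎
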